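\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\allowdisplaybreaks

\begin{document}
\title{VANISHING DISSIPATION LIMIT FOR THE PLANAR MICROPOLAR FLUID MODEL WITH NO-SLIP WALLS: CONVERGENCE TO EULER FLOW AND DRAG REDUCTION}
\author{Claude}
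\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional micropolar equations in a smooth bounded domain, with Dirichlet conditions for both the velocity and the micro-rotation. The shear viscosity $\mu$, the angular viscosity $\nu$ and the micro-inertia $j$ tend to zero. The micro-rotation viscosity $\zeta$ may stay fixed or vanish as well. Put $m=\mu+\nu/j$. If $m\ll\sqrt j$, and if either $j\ll m\zeta$ or $\zeta$ is bounded below, we prove that the finite energy solutions converge in the energy norm to the solution of the Euler equations. This holds on every finite time interval and for every Euler datum with bounded vorticity. No Kato-type criterion, analyticity, symmetry, smallness or compatibility condition is assumed. For smooth data we obtain a convergence rate, which is optimal in part of the parameter range. For plane Couette flow we bound the long-time friction coefficient of all solutions by a quantity that is independent of the Reynolds number and vanishes in the same limit. The proofs rest on an exact cancellation between the transport of momentum and the transport of spin across an exponential layer of thickness $\sqrt j/2$.
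\end{abstract}

\bigbreak\noindent\textbf{Key Words:} Micropolar equations; Vanishing dissipation limit; No-slip condition; Boundary layers; Drag reduction.

\bigbreak\noindent\textbf{AMS Subject Classification 2020:} 35Q35; 35Q31; 76A05; 76D10.

\section{Introduction}

In Eringen's theory of micropolar fluids \cite{Er}, each fluid particle carries a spin which need not agree with the local rotation of the flow. For planar motions the velocity $u$, the pressure $p$ and the scalar micro-rotation $w$ satisfy
\begin{equation}\label{MP}
\begin{cases}
\pp_tu+u\cdot\nabla u+\nabla p-(\mu+\zeta)\Delta u=-2\zeta\nabla^\perp w,\\
j(\pp_tw+u\cdot\nabla w)+4\zeta w-\nu\Delta w=2\zeta\curl u,\\
\di u=0,
\end{cases}
\end{equation}
where $\nabla^\perp=(-\pp_2,\pp_1)$ and $\curl u=\nabla^\perp\cdot u$. The positive constants $\mu$, $\zeta$, $\nu$ are the shear, micro-rotation and angular viscosities, and $j>0$ is the micro-inertia. Mathematical papers usually set $j=1$, which amounts to taking the size of the microstructure as the unit of length. If the unit of length is the size of the container, then $\sqrt j$ is the ratio of the two sizes and is a small parameter.

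Existence theory for the micropolar system was developed by Galdi and Rionero \cite{GR} and by \L ukaszewicz \cite{Lu1,Lu2}. The planar system without angular viscosity was studied in \cite{DZ,LW}. Concerning singular limits, Chen, Xu and Zhang \cite{CXZ} and Chu and Xiao \cite{CX2} let $\nu$ and $\zeta$ vanish with $\mu$ fixed. Wang and Zhang \cite{WZ} let $\mu=\nu$ vanish with $\zeta$ fixed and $j=1$. Working in the half-plane with Dirichlet conditions, they found a strong boundary layer in $w$ and the optimal uniform convergence rate. In these limits the velocity equation stays parabolic and keeps its no-slip condition.

The situation changes when the limit is an ideal fluid, because the limiting velocity then slips along the wall. This vanishing dissipation limit was justified by Chu and Xiao \cite{CX3} for the three-dimensional system with slip conditions; see also \cite{OVR} for an earlier study of vanishing viscosities. Wang and Zhang \cite{WZ} single out the Dirichlet case as an open problem.

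For the Navier--Stokes equations the corresponding problem is a classical one, and it is open even in two dimensions. Kato \cite{Ka} showed that convergence to a smooth Euler flow is equivalent to the vanishing of the dissipation in a thin strip along the wall. Apart from symmetric flows, this has been verified for short times under analyticity or Gevrey assumptions near the boundary \cite{SC,Mae,KVW,BNNT,GMM}. In Sobolev spaces Prandtl's expansion can be unstable \cite{GN}, and the unconditional bounds of \cite{DC,VY} do not tend to zero with the viscosity.

Convergence for general data is known for some other models. Masmoudi \cite{Mas} proved it for an anisotropic viscosity whose wall-normal coefficient is much smaller than the tangential one. The results closest to ours concern the Euler-$\alpha$ and second-grade fluid equations. Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ1,LNTZ2} proved convergence to Euler flow when the viscosity is $O(\alpha^2)$. See Busuioc and Iftimie \cite{BI} for weak solutions, and You and Zang \cite{YZ} for viscosity $o(\alpha^{4/3})$ in an exterior domain. Those third-order models have a transported potential vorticity. System \eqref{MP}, by contrast, is parabolic, and at small scales its velocity behaves like that of a Newtonian fluid of viscosity $\mu+\zeta$.

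In this paper we justify the vanishing dissipation limit for the Dirichlet problem of \eqref{MP}, globally in time and for all data with bounded vorticity, in an explicit range of the four coefficients. As in \cite{WZ}, the micro-rotation viscosity dominates the other two. The new feature is that we keep track of the micro-inertia.

\subsection{Reformulation of the problem}

Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary, not necessarily simply connected. We supplement \eqref{MP} with
\begin{equation}\label{IBC}
(u,w)|_{t=0}=(u_0,w_0),\qquad (u,w)|_{\pp\Omega}=0.
\end{equation}
Set
\begin{equation}\label{param}
q=2w,\qquad \ell=\frac{\sqrt j}{2},\qquad \kappa=\frac{\nu}{j},\qquad m=\mu+\kappa .
\end{equation}
Thus $\ell$ is the length of the microstructure and $\kappa$ is the diffusivity of spin. Since $\Delta u=\nabla^\perp\curl u$, system \eqref{MP} becomes
\begin{equation}\label{MPq}
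\begin{cases}
\pp_tu+u\cdot\nabla u+\nabla p-\mu\Delta u=\zeta\nabla^\perp(\curl u-q),\\
\ell^2(\pp_tq+u\cdot\nabla q-\kappa\Delta q)=\zeta(\curl u-q),\\
\di u=0.
\end{cases}
\end{equation}
With $\|\cdot\|$ the norm of $L^2(\Omega)$, its energy and its dissipation are
\begin{equation}\label{ED}
\begin{aligned}
\cE(u,q)&=\|u\|^2+\ell^2\|q\|^2,\\
\cD(u,q)&=\mu\|\nabla u\|^2+\zeta\|\curl u-q\|^2+\kappa\ell^2\|\nabla q\|^2 .
\end{aligned}
\end{equation}
Note that $\ell^2\|q\|^2=j\|w\|^2$ and $\kappa\ell^2\|\nabla q\|^2=\nu\|\nabla w\|^2$. The limit problem is the Euler system
\begin{equation}\label{Euler}
\pp_tu^E+u^E\cdot\nabla u^E+\nabla p^E=0,\quad \di u^E=0,\quad u^E\cdot n|_{\pp\Omega}=0,\quad u^E|_{t=0}=u^E_0 .
\end{equation}

We consider an arbitrary sequence of positive coefficients $(\mu,\zeta,\nu,j)$ such that
\begin{gather}
\ell\to0\quad\text{and}\quad \frac m\ell\to0,\label{H1}\\
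\text{either}\quad\frac{\ell^2}{m\zeta}\to0\quad\text{or}\quad\inf\zeta>0.\label{H2}
\end{gather}
The index of the sequence is suppressed. In both cases of \eqref{H2} we have $\ell/\zeta\to0$.

\subsection*{Notation}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega)$, and $v^\perp=(-v_2,v_1)$.
\item $\cH$ is the space of divergence-free fields in $L^2(\Omega)^2$ that are tangent to $\pp\Omega$. We write $\PP$ for the orthogonal projection onto $\cH$, and $\cV=\cH\cap H^1_0(\Omega)^2$.
\item $d\in C^\infty(\overline\Omega)$ is positive in $\Omega$ and equals the distance to $\pp\Omega$ in a fixed collar of the boundary. The collar is so thin that the nearest point projection $\pi$ onto $\pp\Omega$ is smooth in it. We fix a smooth cut-off $0\le\chi\le1$, supported in the collar and equal to $1$ near $\pp\Omega$.
\item $n=\nabla d$ and $v_n=v\cdot\nabla d$.
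\item $C$ denotes a constant depending only on $\Omega$. Constants denoted by $K$ may also depend on the time interval and on the smooth flow with which $u$ is compared. No constant depends on $\mu,\zeta,\nu,j$ or on $(u_0,w_0)$, unless this is stated.
\end{itemize}

\subsection{Main results}

We first recall the known well-posedness of the two problems.

\begin{proposition}[\cite{Lu1,Lu2}]\label{propMP}
For $(u_0,w_0)\in\cH\times L^2(\Omega)$, problem \eqref{MP}--\eqref{IBC} has a unique global weak solution. For every $T>0$,
\[
(u,w)\in C([0,T];\cH\times L^2)\cap L^2(0,T;\cV\times H^1_0),\qquad \pp_t(u,w)\in L^2(0,T;\cV'\times H^{-1}),
\]
and
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\cE(u,q)+2\cD(u,q)=0 .
\end{equation}
\end{proposition}

\begin{proposition}[\cite{Yu,MP,KL}]\label{propE}
Let $u_0^E\in\cH$ and $\curl u_0^E\in L^\infty(\Omega)$. Then \eqref{Euler} has a unique solution $u^E\in C([0,\infty);\cH)$ with bounded vorticity. It conserves $\|u^E\|$, and its vorticity is transported by the measure-preserving flow of $u^E$. If $u_0^E\in H^6(\Omega)$, then $u^E\in C([0,\infty);H^6)\cap C^1([0,\infty);H^5)$.
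\end{proposition}

For $T>0$ we measure the error by
\[
\mathcal Y_T=\sup_{0\le t\le T}\Big(\|u(t)-u^E(t)\|^2+j\|w(t)\|^2\Big)+\int_0^T\cD(u,q)\dd t .
\]

\begin{theorem}[Vanishing dissipation limit]\label{thm1}
Assume \eqref{H1} and \eqref{H2}. Let $u_0^E\in\cH$ with $\curl u_0^E\in L^\infty(\Omega)$. Let $(u_0,w_0)\in\cH\times L^2(\Omega)$ be any data such that
\[
\|u_0-u_0^E\|^2+j\|w_0\|^2\to0 .
\]
Then $\mathcal Y_T\to0$ for every $T>0$. Moreover $2w\to\curl u^E$ in the sense of distributions on $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
The data may be fixed: one can take $u_0=u_0^E$ and any $w_0\in L^2(\Omega)$. Under Ahmadi's relation \cite{Ah}, which reads $\nu=j\mu$ in our notation, the theorem covers
\[
\mu^2\ll j\ll1\ \text{ with $\zeta$ fixed},\qquad\text{and}\qquad \mu^2\ll j\ll\mu\zeta\ \text{ with }\zeta\to0 .
\]
An example in which all coefficients vanish is $(\mu,\zeta,\nu,j)=(\e^4,\e,\e^{10},\e^6)$. More generally, whenever $\mu\ll\ell\ll\zeta$ and $\ell\to0$, there are admissible angular viscosities, for instance $\kappa=\ell^{3/2}\zeta^{-1/2}$.
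\end{remark}

\begin{remark}\label{remNS}
One cannot delete \eqref{H2}, or weaken $m/\ell\to0$ to $m\to0$, without solving the Navier--Stokes problem. To see this, fix $\mu>0$ and take $w_0=0$. By \eqref{energy} and the second equation of \eqref{MPq}, $\zeta(\curl u-q)$ tends weakly to zero if $\zeta\to0$, and also if $\zeta=1$ and $\ell,\kappa\to0$. In both cases $u$ converges weakly to the Leray solution with viscosity $\mu$. By a diagonal argument, either strengthening of Theorem \ref{thm1} would therefore imply the no-slip inviscid limit for the Navier--Stokes equations.

The same is true of an unrestricted theorem for $j=1$ in a fixed domain, and that case is not settled here. Nor do we treat three-dimensional flows, since the cancellation that we use is planar. We do not know whether \eqref{H2} can be relaxed to $\ell/\zeta\to0$.
\end{remark}

By scaling, Theorem \ref{thm1} also describes the large-scale motions of the system with $j=1$, $\mu=\nu$ and fixed $\zeta$ that was studied in \cite{WZ}.

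\begin{corollary}\label{cor}
Fix $\zeta>0$, a datum $u_0^E$ as in Theorem \ref{thm1}, and $w_*\in L^2(\Omega)$. Let $(u,w)$ solve \eqref{MP}--\eqref{IBC} in $L\Omega$ with $j=1$, $\mu=\nu=\e$ and
\[
u_0(x)=\sigma u_0^E(x/L),\qquad w_0(x)=\sigma L^{-1}w_*(x/L).
\]
If $\e\to0$, $L\to\infty$ and $\e\ll\sigma\ll\sqrt\e$, then $\sigma^{-1}u(Lx,Lt/\sigma)\to u^E(x,t)$ in $C([0,T];L^2(\Omega))$ for every $T>0$.
\end{corollary}

No relation between $L$ and $\e$ is imposed, so the Reynolds number $\sigma L/(\e+\zeta)$ may tend to infinity arbitrarily fast. For smooth Euler data there is a rate of convergence.

\begin{theorem}[Convergence rate]\label{thm2}
Assume \eqref{H1} and \eqref{H2}. Let $u_0^E\in\cH\cap H^6(\Omega)$ and $T>0$. For all but finitely many members of the sequence,
\begin{equation}\label{rate}
\mathcal Y_T\le K\Big(\|u_0-u_0^E\|^2+j\|w_0\|^2+\ell+\frac\mu\ell+\sqrt{\frac\kappa\ell}\,\Big).
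\end{equation}
Here $K$ depends on $\Omega$, $T$, $u_0^E$ and, in the second case of \eqref{H2}, on $\inf\zeta$.

Suppose in addition that $\inf\zeta>0$, that the right side of \eqref{rate} is $O(\ell)$, and that $u^E$ does not vanish identically on $\pp\Omega\times[0,T]$. Then
\begin{equation}\label{sharp}
\|u-u^E\|_{L^\infty(0,T;L^2)}\asymp j^{1/4},\qquad \|\nabla u\|_{L^2(0,T;L^2)}\asymp\|w\|_{L^2(0,T;L^2)}\asymp j^{-1/4},
\end{equation}
where $\asymp$ means that the ratio is eventually bounded above and below by positive constants.
\end{theorem}

\begin{remark}
The right side of \eqref{rate} is $O(\ell)$ for fixed data if $\mu=O(j)$ and $\nu=O(j^{5/2})$. The orders in \eqref{sharp} are those of a velocity layer of amplitude one and thickness $\sqrt j$, inside which the spin has size $j^{-1/2}$.
\end{remark}

The last result concerns long-time averages. Consider \eqref{MP} in the channel $(\R/L\mathbb Z)\times(-H,H)$, with periodic pressure and
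\begin{equation}\label{couette}
u=(\pm U,0),\quad w=0\qquad\text{at }x_2=\pm H,
\end{equation}
where $U>0$. A weak solution is one for which $(u-(Ux_2/H,0),w)$ has the regularity in Proposition \ref{propMP}. The mean dissipation equals the mean power spent in moving the walls, so the friction coefficient is
\[
c_f=\frac1{LU^3}\limsup_{T\to\infty}\frac1T\int_0^T\cD(u,q)\dd t .
\]

\begin{theorem}[Drag reduction]\label{thm3}
There are absolute constants $c_1,C_1>0$ with the following property. If $\ell\le H$ and $m\le U\ell\le c_1\sqrt{m\zeta}$, then every weak solution of \eqref{MP}, \eqref{couette} satisfies
\[
c_f\le C_1\sqrt{\frac{m}{U\ell}} .
\]
\end{theorem}

\begin{remark}
The bound does not depend on $H$ or $L$, so it is uniform in the Reynolds number $UH/(\mu+\zeta)$. At the largest admissible speed it is a multiple of $(m/\zeta)^{1/4}$. For a Newtonian fluid, the corresponding bound of Doering and Constantin \cite{DC} is a positive constant.
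\end{remark}

\subsection{Main ideas}

Following Kato \cite{Ka}, and Hopf \cite{Ho} and Doering and Constantin \cite{DC} in the case of the channel, we compare $(u,q)$ with a pair $(a,b)$ that satisfies the boundary conditions. We take $b=\curl a$, so that $\zeta$ drops out of $\cD(a,b)$. The errors $v=u-a$ and $h=q-b$ then exchange energy with $(a,b)$ through the quadratic form
\begin{equation}\label{Qdef}
Q_a(v,h)=\int_\Omega (v\cdot\nabla a)\cdot v+\ell^2h\,v\cdot\nabla\curl a\dd x .
\end{equation}
For a Newtonian fluid only the first term is present. Absorbing it requires a layer as thin as the viscosity, and such a layer dissipates energy at a rate of order one.

Here the two terms can cancel. If $a=\nabla^\perp\psi$ and $G=\curl v-h$, then
\[
Q_a(v,h)=\int_\Omega h\,v\cdot\nabla(\ell^2\Delta\psi-\psi)\dd x-\int_\Omega G\,v\cdot\nabla\psi\dd x .
\]
This is the algebra behind Arnold's energy--Casimir method \cite{Ar}, with the rotational energy in the role of the enstrophy. For a layer $\psi\sim\ell e^{-d/\ell}$ the first integral vanishes to leading order. The second contains $G$, which is controlled by the large viscosity $\zeta$. We can therefore use a layer of thickness $\ell\gg m$, whose dissipation is small.

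This layer violates the Dirichlet condition for $w$, so we insert a sublayer of thickness $\delta\sim\sqrt{\kappa\ell}$. There is no cancellation in the sublayer. Instead we show that the normal velocity vanishes to second order at the wall, up to an error controlled by $G$. The extra smallness of the normal velocity was also exploited, in other forms, in \cite{TW,Mas}.

Section \ref{sec2} contains the basic identities and the inequalities near the wall. The pair $(a,b)$ is built in Section \ref{sec3}. In Section \ref{sec4} we prove a stability estimate around any smooth flow and deduce the main results. Appendix \ref{app} supplies the smoothing of Euler solutions with bounded vorticity.

\section{Preliminaries}\label{sec2}

All results of this section hold in the bounded domain $\Omega$. They also hold, with absolute constants, in the channel of Theorem \ref{thm3}, where we put $d=H-|x_2|$ and $|v_n|=|v_2|$. We use the identity
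\begin{equation}\label{curlgrad}
\langle\nabla v,\nabla\varphi\rangle=\langle\curl v,\curl\varphi\rangle,\qquad v,\varphi\in\cV,
\end{equation}
and Hardy's inequalities (see \cite{Gr})
\begin{equation}\label{hardy}
\|f/d\|\le C\|\nabla f\|\quad(f\in H_0^1),\qquad \|f/d^2\|\le C\|\nabla^2f\|\quad(f\in H^2_0).
\end{equation}
In the channel, \eqref{hardy} follows from the one-dimensional inequalities on each half of $(-H,H)$.

\begin{lemma}\label{lemwall}
Let $v\in\cV$, $h\in H^1_0$ and $G=\curl v-h$. For every $\rho>0$,
\begin{gather}
\|e^{-d/\rho}h\|\le C\rho\|\nabla h\|,\qquad \|e^{-d/\rho}v_n\|\le C\rho\|\nabla v\|,\label{wall1}\\
\|e^{-d/\rho}v_n\|\le C\big(\rho\|G\|+\rho^2\|\nabla h\|\big).\label{wall2}
\end{gather}
\end{lemma}

\begin{proof}
Since $d^ke^{-d/\rho}\le \rho^k$ for $k=1,2$, the bounds \eqref{wall1} follow from \eqref{hardy}. By \eqref{curlgrad} we have $v=v'+v''$, where $v',v''\in\cV$ are defined by
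\[
\langle\nabla v',\nabla\varphi\rangle=\langle G,\curl\varphi\rangle,\qquad
\langle\nabla v'',\nabla\varphi\rangle=\langle h,\curl\varphi\rangle\qquad\text{for all }\varphi\in\cV .
\]
Then $\|\nabla v'\|\le\|G\|$, and so $\|e^{-d/\rho}v'_n\|\le C\rho\|G\|$.

The field $v''$ solves the Stokes problem with force $-\nabla^\perp h$. In the bounded domain, Stokes regularity \cite{Te} gives $\|v''\|_{H^2}\le C\|\nabla h\|$. On $\pp\Omega$ both $v''$ and its tangential derivative vanish, and hence $\pp_n(v''_n)=\di v''=0$ there. Thus $v''_n\in H_0^2$, and \eqref{hardy} yields $\|e^{-d/\rho}v''_n\|\le C\rho^2\|\nabla h\|$.

In the channel, difference quotients in $x_1$ give $\pp_1v''\in\cV$ and $\|\nabla\pp_1v''\|\le\|\pp_1h\|$. Since $\nabla v''_2=(\pp_1v''_2,-\pp_1v''_1)$, we get $v''_2\in H^2_0$ with $\|\nabla^2v''_2\|\le\|\nabla h\|$, and we conclude in the same way.
\end{proof}

The two boundary layer integrals that we shall meet are controlled by the dissipation as follows.

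\begin{lemma}\label{lemJ}
Let $v,h,G$ be as in Lemma \ref{lemwall}. For $M,\delta>0$ put
\[
J_1=M\int_\Omega|G|\,|v_n|\,e^{-d/\ell}\dd x,\qquad J_2=\frac{M\ell}{\delta}\int_\Omega|h|\,|v_n|\,e^{-d/\delta}\dd x .
\]
Then
\[
J_1\le C\Big(\frac{M\ell}{\zeta}+\frac{M\ell}{\sqrt{m\zeta}}\Big)\cD(v,h),\qquad
J_2\le C\Big(\frac{M\delta}{\sqrt{\kappa\zeta}}+\frac{M\delta^2}{\kappa\ell}\Big)\cD(v,h).
\]
\end{lemma}

\begin{proof}
Write $\cD=\cD(v,h)$. By \eqref{ED},
\[
\|\nabla v\|\le\sqrt{\cD/\mu},\qquad \|G\|\le\sqrt{\cD/\zeta},\qquad \ell\|\nabla h\|\le\sqrt{\cD/\kappa}.
\]
We use \eqref{wall1} if $\mu\ge m/2$ and \eqref{wall2} if $\kappa\ge m/2$. In both cases
\[
\|e^{-d/\ell}v_n\|\le C\ell\big(\zeta^{-1/2}+m^{-1/2}\big)\sqrt{\cD},
\]
which gives the bound for $J_1$. Next, Lemma \ref{lemwall} with $\rho=2\delta$ gives
\[
J_2\le\frac{M\ell}\delta\|e^{-d/(2\delta)}h\|\,\|e^{-d/(2\delta)}v_n\|\le CM\ell\|\nabla h\|\big(\delta\|G\|+\delta^2\|\nabla h\|\big),
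\]
and the bound for $J_2$ follows.
\end{proof}

We now prove the cancellation. Observe that $Q_a$ is linear in $a$, and that no boundary condition is imposed on $\psi$ below.

\begin{lemma}\label{lemQ}
Let $v,h,G$ be as in Lemma \ref{lemwall}, and let $\psi\in C^3(\overline\Omega)$. Then
\begin{equation}\label{cancel}
Q_{\nabla^\perp\psi}(v,h)=\int_\Omega h\,v\cdot\nabla(\ell^2\Delta\psi-\psi)\dd x-\int_\Omega G\,v\cdot\nabla\psi\dd x .
\end{equation}
\end{lemma}

\begin{proof}
We have $v\cdot\nabla v=\frac12\nabla|v|^2+(\curl v)v^\perp$ and $v^\perp\cdot\nabla^\perp\psi=v\cdot\nabla\psi$. Since $v$ is divergence free and vanishes on $\pp\Omega$,
\[
\int_\Omega(v\cdot\nabla\nabla^\perp\psi)\cdot v\dd x=-\int_\Omega(v\cdot\nabla v)\cdot\nabla^\perp\psi\dd x=-\int_\Omega(h+G)\,v\cdot\nabla\psi\dd x .
\]
It remains to add the second term of \eqref{Qdef}, in which $\curl\nabla^\perp\psi=\Delta\psi$.
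\end{proof}

\begin{lemma}\label{lemrel}
Let $(u,q)$ be a weak solution of \eqref{MPq}. Let $a$ be divergence free, with $a$ and $b=\curl a$ in $C^1(\overline\Omega\times[0,T])$, and suppose that $(a,b)$ has the same boundary values as $(u,q)$. Put
\[
v=u-a,\qquad h=q-b,\qquad F_1=\pp_ta+a\cdot\nabla a,\qquad F_2=\ell(\pp_tb+a\cdot\nabla b).
\]
Then $\cE(v,h)$ is absolutely continuous on $[0,T]$, and almost everywhere
\begin{equation}\label{rel}
\frac{\dd}{\dd t}\cE(v,h)+\cD(u,q)+\cD(v,h)+2Q_a(v,h)=\cD(a,b)-2\langle F_1,v\rangle-2\langle F_2,\ell h\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Since $b=\curl a$, we have $G:=\curl v-h=\curl u-q$. The errors therefore satisfy
\begin{align*}
\pp_tv+u\cdot\nabla v+v\cdot\nabla a+\nabla p-\mu\Delta u&=\zeta\nabla^\perp G-F_1,\\
\ell^2(\pp_th+u\cdot\nabla h+v\cdot\nabla b-\kappa\Delta q)&=\zeta G-\ell F_2 .
\end{align*}
The regularity in Proposition \ref{propMP} allows us to test these equations with $2v$ and $2h$. The terms containing $u\cdot\nabla$ vanish. The coupling terms on the right add up to $-2\zeta\|G\|^2$. Finally we use
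\[
2\langle\nabla u,\nabla v\rangle=\|\nabla u\|^2+\|\nabla v\|^2-\|\nabla a\|^2
\]
and the same identity for $q,h,b$. This gives \eqref{rel}, because the term with $\zeta$ in $\cD(a,b)$ is zero.
\end{proof}

\section{Construction of an approximate solution}\label{sec3}

In this section and in Sections \ref{secsource} and \ref{secerror}, we fix a divergence-free field
\[
\bar u\in C([0,T];C^4(\overline\Omega))\cap C^1([0,T];C^3(\overline\Omega)),\qquad \bar u\cdot n|_{\pp\Omega}=0,
\]
and numbers $1\le M\le\Lambda$ such that $|\bar u|\le M$ and $|\nabla\bar u|\le\Lambda$. The field $\bar u$ need not solve the Euler equations. Its residual is
\[
R=\PP(\pp_t\bar u+\bar u\cdot\nabla\bar u).
\]
The constants $K$ may depend on $\bar u$, $M$ and $\Lambda$, while the constants $C$ do not. We assume that
\begin{equation}\label{scales}
0<2\delta\le\ell\le\ell_0\le1 .
\end{equation}
Here $\ell_0$ is so small that $K\ell_0\le1$ for each of the finitely many constants $K$ for which this is needed. All constants in this section are independent of $\delta$, which is chosen in Section \ref{secerror}.

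\subsection{Asymptotic analysis}

To motivate the construction, consider a shear flow $(\phi(x_2),0)$ above a flat wall, with $\phi(0)=0$ and $\phi(\infty)=S$. By Lemma \ref{lemQ}, the layer $\phi-S$ should solve $\ell^2\phi''=\phi-S$. This gives $\phi=S(1-e^{-x_2/\ell})$, whose vorticity at the wall is $-S/\ell$. Since we need both $b=\curl a$ and $b=0$ at the wall, we must also arrange that $\phi'(0)=0$. This leads to
\[
\phi=S\Big(1-\frac{\ell e^{-x_2/\ell}-\delta e^{-x_2/\delta}}{\ell-\delta}\Big).
\]
We use a curved version of this profile. It serves only as a comparison field in \eqref{rel}; we do not claim that it describes $u$ pointwise in the layer.

\subsection{Construction of the approximate solution}

Extend the boundary data of $\bar u$ by
\[
S=\chi\,(\bar u\cdot\nabla^\perp d)\circ\pi,\qquad W=\chi\,(\curl\bar u-S\Delta d)\circ\pi,
\]
and put
\[
A=\frac{\ell}{\ell-\delta}(S+\delta W),\qquad B=\frac{\ell}{\ell-\delta}(S+\ell W).
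\]
These amplitudes satisfy
\begin{equation}\label{AB}
A-\frac\delta\ell B=S,\qquad A-B=-\ell W .
\end{equation}
Define the stream functions
\[
\psi_0=-\ell A+\frac{\delta^2}{\ell}B,\qquad \psi_1=\ell Ae^{-d/\ell},\qquad \psi_2=-\frac{\delta^2}{\ell}Be^{-d/\delta},\qquad \Psi=\psi_1+\psi_2,
\]
and the approximate solution
\begin{equation}\label{adef}
a_0=\bar u+\nabla^\perp\psi_0,\qquad a=a_0+\nabla^\perp\Psi,\qquad b=\curl a .
\end{equation}
Write $\cT f=2\nabla d\cdot\nabla f+f\Delta d$. Since $|\nabla d|=1$ on the supports of $A$ and $B$,
\begin{equation}\label{formulas}
\begin{aligned}
\nabla\psi_1&=(-A\nabla d+\ell\nabla A)e^{-d/\ell},&\ell\Delta\psi_1&=(A-\ell\cT A+\ell^2\Delta A)e^{-d/\ell},\\
\nabla\psi_2&=\frac\delta\ell(B\nabla d-\delta\nabla B)e^{-d/\delta},\quad&\ell\Delta\psi_2&=-(B-\delta\cT B+\delta^2\Delta B)e^{-d/\delta}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemBC}
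The field $a$ is divergence free, and $a=0$, $b=0$ on $\pp\Omega$.
\end{lemma}

\begin{proof}
On $\pp\Omega$ we have $\bar u=S\nabla^\perp d$ and $\nabla d\cdot\nabla S=0$. By \eqref{formulas} and \eqref{AB}, the following identities hold there:
\begin{align*}
a&=\Big(S-A+\frac\delta\ell B\Big)\nabla^\perp d=0,\\
b&=\curl\bar u+\frac{A-B}{\ell}-\cT\Big(A-\frac\delta\ell B\Big)=\curl\bar u-W-S\Delta d=0 .\qedhere
\end{align*}
\end{proof}

\subsection{Regularity of the boundary layer profiles}

By construction and \eqref{scales}, the functions $S,W,A,B$ are bounded by $K$ in $C([0,T];C^3)\cap C^1([0,T];C^2)$. Moreover $|S|\le M$ and $|\nabla S|\le C\Lambda$. Since $K\ell\le1$, it follows that
\begin{equation}\label{ABbound}
|A|+|B|\le CM,\qquad|\nabla A|+|\nabla B|\le C\Lambda .
\end{equation}
The linear dependence on $\Lambda$ in the next lemma is what allows us to reach Euler solutions with bounded vorticity.

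\begin{lemma}\label{lemprofile}
At every point and for every $\xi\in\R^2$,
\begin{align}
|\nabla a_0|+\ell|\nabla\curl a_0|&\le C\Lambda,\label{p0}\\
|\xi\cdot\nabla\Psi|&\le CM|\xi\cdot\nabla d|\,e^{-d/\ell}+C\Lambda\ell|\xi|,\label{p1}\\
|\xi\cdot\nabla(\ell^2\Delta\Psi-\Psi)|&\le\frac{CM\ell}{\delta}|\xi\cdot\nabla d|\,e^{-d/\delta}+C\Lambda\ell|\xi|.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
Since $\|\psi_0\|_{C^3}\le K\ell$, the left side of \eqref{p0} is at most $\Lambda+K\ell$. Estimate \eqref{p1} follows from \eqref{formulas}, \eqref{ABbound} and $\delta\le\ell$. Again by \eqref{formulas},
\[
\ell^2\Delta\psi_1-\psi_1=-\ell^2A_1e^{-d/\ell},\qquad \ell^2\Delta\psi_2-\psi_2=-\ell B_1e^{-d/\delta},
\]
where
\[
A_1=\cT A-\ell\Delta A,\qquad B_1=\Big(1-\frac{\delta^2}{\ell^2}\Big)B-\delta\cT B+\delta^2\Delta B .
\]
We have $|A_1|+\ell|\nabla A_1|\le C\Lambda$, so the gradient of $\ell^2\Delta\psi_1-\psi_1$ is bounded by $C\Lambda\ell$. We also have $|B_1|\le CM$ and $|\nabla B_1|\le C\Lambda$. This proves \eqref{p2}.
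\end{proof}

\section{Justification of the vanishing dissipation limit}\label{sec4}

\subsection{Estimates of the source terms}\label{secsource}

\begin{lemma}\label{lemsource}
Let $(a,b)$ be given by \eqref{adef}, and let $F_1,F_2$ be as in Lemma \ref{lemrel}. Then, on $[0,T]$,
\begin{gather}
\|a-\bar u\|^2+\ell^2\|b\|^2\le K\ell,\qquad \cD(a,b)\le K\Big(\frac\mu\ell+\frac\kappa\delta\Big),\label{s1}\\
\|\PP F_1-R\|^2+\|F_2\|^2\le K\ell .\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{formulas} we can write
\begin{equation}\label{structure}
a-\bar u=\ell f_0+f_1e^{-d/\ell}+\frac\delta\ell f_2e^{-d/\delta},\qquad
\ell b=\ell f_3+f_4e^{-d/\ell}+f_5e^{-d/\delta},
\end{equation}
where each $f_i$ is bounded by $K$ in $C^1(\overline\Omega\times[0,T])$. For $0<\rho\le1$ we have
\begin{equation}\label{expL2}
\|(1+d/\rho)e^{-d/\rho}\|^2\le C\rho .
\end{equation}
This gives the first bound in \eqref{s1}. It also gives $\|\nabla a\|^2\le K/\ell$ and $\ell^2\|\nabla b\|^2\le K/\delta$, and hence the second bound.

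Next, $|a|\le K$ and
\[
a\cdot\nabla d=\bar u\cdot\nabla d+\ell(e^{-d/\ell}-1)\nabla^\perp A\cdot\nabla d-\frac{\delta^2}\ell(e^{-d/\delta}-1)\nabla^\perp B\cdot\nabla d .
\]
Therefore $|a\cdot\nabla d|\le Kd$. For $\rho\in\{\ell,\delta\}$ it follows that
\[
|(\pp_t+a\cdot\nabla)(f_ie^{-d/\rho})|\le K(1+d/\rho)e^{-d/\rho}.
\]
By \eqref{structure} and \eqref{expL2}, both $F_2$ and $(\pp_t+a\cdot\nabla)(a-\bar u)$ are bounded by $K\sqrt\ell$ in $L^2$. Since
\[
F_1-(\pp_t\bar u+\bar u\cdot\nabla\bar u)=(\pp_t+a\cdot\nabla)(a-\bar u)+(a-\bar u)\cdot\nabla\bar u,
\]
we obtain \eqref{s2}.
\end{proof}

\subsection{Estimates for the error terms}\label{secerror}

Let $c_0\in(0,\frac12]$ be a constant, to be fixed in the next lemma. Suppose that
\begin{equation}\label{cond}
\ell\le\ell_0,\qquad m\le\ell,\qquad M\ell\le c_0\zeta,
\end{equation}
and set
\begin{equation}\label{deltaGamma}
\delta=c_0\sqrt{\frac{\kappa\ell}{M}},\qquad
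\Gamma=\begin{cases}0&\text{if }M\ell\le c_0\sqrt{m\zeta},\\ M^2/\zeta&\text{otherwise.}\end{cases}
\end{equation}
Since $\kappa\le\ell$ and $M\ge1$, condition \eqref{scales} holds.

\begin{lemma}\label{lemform}
If $c_0$ is small enough, depending only on $\Omega$, then for all $v\in\cV$ and $h\in H_0^1$,
\[
|Q_a(v,h)|\le\frac12\cD(v,h)+C(\Lambda+\Gamma)\cE(v,h).
\]
\end{lemma}

\begin{proof}
Write $\cD=\cD(v,h)$, $\cE=\cE(v,h)$ and $G=\curl v-h$. We split $Q_a=Q_{a_0}+Q_{\nabla^\perp\Psi}$. By \eqref{Qdef} and \eqref{p0}, $|Q_{a_0}|\le C\Lambda\cE$. To the second part we apply \eqref{cancel}, and then \eqref{p1} and \eqref{p2} with $\xi=v$. Using $\ell\|h\|\|v\|\le\cE$, we obtain
\begin{equation}\label{Qsplit}
|Q_a(v,h)|\le C\Lambda\cE+C\Lambda\ell\|G\|\|v\|+CJ_1+CJ_2,
\end{equation}
with $J_1,J_2$ as in Lemma \ref{lemJ}. The constants $C$ here and below do not depend on $c_0$.

By \eqref{cond} we have $\Lambda^2\ell^2/\zeta\le\Lambda^2\ell\le1$ when $\ell_0$ is small. Hence
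\[
C\Lambda\ell\|G\|\|v\|\le\frac18\cD+C\cE .
\]
Lemma \ref{lemJ} and the choice of $\delta$ give
\[
J_2\le C\Big(c_0\sqrt{M\ell/\zeta}+c_0^2\Big)\cD\le Cc_0\cD .
\]
If $M\ell\le c_0\sqrt{m\zeta}$, Lemma \ref{lemJ} also gives $J_1\le Cc_0\cD$. Otherwise we use
\[
CJ_1\le CM\|G\|\|v\|\le\frac18\cD+\frac{CM^2}{\zeta}\cE .
\]
We insert these bounds in \eqref{Qsplit}, and take $c_0$ so small that the terms $Cc_0\cD$ add up to at most $\frac14\cD$.
\end{proof}

From now on $c_0$ is fixed. The following stability estimate holds for all finite energy data.

\begin{proposition}\label{propstab}
There is a constant $C_0\ge1$, depending only on $\Omega$, such that under \eqref{cond} every solution of \eqref{MP}--\eqref{IBC} satisfies
\begin{multline}\label{stab}
\sup_{0\le t\le T}\big(\|u-\bar u\|^2+j\|w\|^2\big)+\int_0^T\cD(u,q)\dd t\\
\le C_0e^{C_0(\Lambda+\Gamma)T}\Big[\|u_0-\bar u(0)\|^2+j\|w_0\|^2+\int_0^T\|R\|^2\dd t+K\Big(\ell+\frac\mu\ell+\sqrt{\frac\kappa\ell}\,\Big)\Big].
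\end{multline}
\end{proposition}

\begin{proof}
By Lemma \ref{lemBC}, identity \eqref{rel} holds for the pair \eqref{adef}. Lemma \ref{lemform} gives
\[
\cD(v,h)+2Q_a(v,h)\ge-C(\Lambda+\Gamma)\cE(v,h).
\]
We have $\langle F_1,v\rangle=\langle\PP F_1,v\rangle$ and $\kappa/\delta=c_0^{-1}\sqrt{M\kappa/\ell}$. Lemma \ref{lemsource} therefore yields
\[
\frac{\dd}{\dd t}\cE(v,h)+\cD(u,q)\le C(\Lambda+\Gamma)\cE(v,h)+2\|R\|^2+K\Big(\ell+\frac\mu\ell+\sqrt{\frac\kappa\ell}\,\Big).
\]
By \eqref{s1}, each of the quantities $\cE(v,h)$ and $\|u-\bar u\|^2+j\|w\|^2$ is at most twice the other plus $K\ell$. Gronwall's inequality now gives \eqref{stab}.
\end{proof}

Under \eqref{H1} and \eqref{H2}, for each fixed $\bar u$, all but finitely many members of the sequence satisfy \eqref{cond} and
\begin{equation}\label{Gammastar}
\Gamma\le\Gamma_*,
\end{equation}
where $\Gamma_*=0$ in the first case of \eqref{H2} and $\Gamma_*=M^2/\inf\zeta$ in the second.

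\subsection{Convergence rate}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{propE} and the Sobolev embedding, we may take $\bar u=u^E$. Then $R=0$, and \eqref{rate} follows from \eqref{stab} and \eqref{Gammastar}.

Under the additional assumptions we have $\mathcal Y_T=O(\ell)$. Write $\|\cdot\|_T$ for the norm of $L^2(\Omega\times(0,T))$. Since $\inf\zeta>0$,
\begin{equation}\label{upper}
\|u-u^E\|_{L^\infty(0,T;L^2)}=O(\ell^{1/2}),\qquad\|\curl u-q\|_T=O(\ell^{1/2}),\qquad\|q\|_T=O(\ell^{-1/2}).
\end{equation}
By \eqref{curlgrad}, also $\|\nabla u\|_T=O(\ell^{-1/2})$. As $u$ vanishes on $\pp\Omega$, the trace inequality gives
\[
0<\int_0^T\|u^E\|^2_{L^2(\pp\Omega)}\dd t\le C\|u-u^E\|_T\big(\|u-u^E\|_T+\|\nabla u^E\|_T+\|\nabla u\|_T\big).
\]
Hence the product $\|u-u^E\|_T\|\nabla u\|_T$ is eventually bounded below. The upper bound for each factor then gives the lower bound for the other. The lower bound for $\|w\|_T$ follows from the second estimate in \eqref{upper}. Since $\ell=\sqrt j/2$, this proves \eqref{sharp}.
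\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $C_*$ and $u^\eta$ be given by Lemma \ref{lemsmooth} in the appendix. Put
\[
X(t)=\|u(t)-u^E(t)\|^2+j\|w(t)\|^2,\qquad \tau=\frac1{2C_0C_*}.
\]
We claim that $X(t_0)\to0$ implies $\sup_{[t_0,t_0+\tau]}X\to0$, for any $t_0\ge0$.

Fix $\eta$, and apply Proposition \ref{propstab} on $[t_0,t_0+\tau]$ with
\[
\bar u=u^\eta,\qquad M=C_*,\qquad \Lambda=C_*|\log\eta| .
\]
Then $e^{C_0\Lambda\tau}=\eta^{-1/2}$, and $\Gamma_*$ in \eqref{Gammastar} does not depend on $\eta$. The constant $K$ in \eqref{stab} does depend on $\eta$, but by \eqref{H1} the factor multiplying it tends to zero along the sequence. Using \eqref{smooth2} for the initial error, for the residual and for the passage from $u^\eta$ back to $u^E$, we find
\[
\limsup\ \sup_{[t_0,t_0+\tau]}X\le 2C_0e^{C_0\Gamma_*\tau}\eta^{-1/2}(1+\tau)C_*^2\eta+2C_*^2\eta .
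\]
Letting $\eta\to0$ proves the claim.

By hypothesis $X(0)\to0$. Finitely many applications of the claim give $\sup_{[0,T]}X\to0$. Then \eqref{energy} and the conservation of $\|u^E\|$ give
\[
2\int_0^T\cD(u,q)\dd t=\cE(u,q)(0)-\cE(u,q)(T)\to\|u_0^E\|^2-\|u^E(T)\|^2=0 .
\]
Thus $\mathcal Y_T\to0$.

Finally, let $\varphi\in C_c^\infty(\Omega\times(0,\infty))$. The second equation of \eqref{MPq} shows that
\[
\iint(\curl u-q)\varphi\dd x\dd t=-\frac\ell\zeta\iint\ell q\,(\pp_t\varphi+u\cdot\nabla\varphi+\kappa\Delta\varphi)\dd x\dd t .
\]
The right side tends to zero, because $u$ and $\ell q$ are bounded in $L^\infty(0,\infty;L^2)$, $\kappa\to0$ and $\ell/\zeta\to0$. Hence $2w=q\to\curl u^E$ in the sense of distributions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The functions $\sigma^{-1}u(Lx,Lt/\sigma)$ and $L\sigma^{-1}w(Lx,Lt/\sigma)$ solve \eqref{MP}--\eqref{IBC} in $\Omega$, with data $(u_0^E,w_*)$ and coefficients
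\[
\tilde\mu=\frac{\e}{\sigma L},\qquad\tilde\zeta=\frac{\zeta}{\sigma L},\qquad\tilde\nu=\frac{\e}{\sigma L^3},\qquad\tilde\jmath=\frac1{L^2}.
\]
The associated parameters \eqref{param} satisfy
\[
\tilde\ell=\frac1{2L}\to0,\qquad \frac{\tilde m}{\tilde\ell}=\frac{4\e}{\sigma}\to0,\qquad \frac{\tilde\ell^{\,2}}{\tilde m\tilde\zeta}=\frac{\sigma^2}{8\e\zeta}\to0 .
\]
Theorem \ref{thm1} therefore applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

In this subsection all constants are absolute. Let $c_1\in(0,\frac12]$ and $\delta=c_1\sqrt{\kappa\ell/U}$. The hypothesis $m\le U\ell\le c_1\sqrt{m\zeta}$ implies
\[
2\delta\le\ell\le H,\qquad U\ell\le c_1^2\zeta .
\]
For $0<\rho\le H$ put $s_\rho(y)=\sinh(y/\rho)/\sinh(H/\rho)$. With $d=H-|y|$, we have $|s_\rho^{(k)}|\le C\rho^{-k}e^{-d/\rho}$ on $[-H,H]$ for $k=0,1,2$. Since $\tanh1>\frac34$,
\[
\theta:=\frac{s_\ell'(H)}{s_\delta'(H)}=\frac{\delta\tanh(H/\delta)}{\ell\tanh(H/\ell)}\le\frac{4\delta}{3\ell}\le\frac23 .
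\]
Define
\[
\phi=\frac{U}{1-\theta}(s_\ell-\theta s_\delta),\qquad a=(\phi(x_2),0),\qquad b=\curl a=-\phi'(x_2).
\]
Then $\phi(\pm H)=\pm U$ and $\phi'(\pm H)=0$. Hence Lemma \ref{lemrel} applies, with $F_1=F_2=0$.

Because $\ell^2s_\ell''=s_\ell$, we have
\[
|\phi|\le CUe^{-d/\ell},\qquad
|\ell^2\phi''-\phi|=\frac{U\theta}{1-\theta}\Big(\frac{\ell^2}{\delta^2}-1\Big)|s_\delta|\le\frac{CU\ell}{\delta}e^{-d/\delta}.
\]
Write $a=\nabla^\perp\psi$ with $\psi=\psi(x_2)$ and $\psi'=-\phi$. Lemma \ref{lemQ}, and Lemma \ref{lemJ} with $M=U$, give
\[
|Q_a(v,h)|\le C(J_1+J_2)\le C\Big(\frac{U\ell}\zeta+\frac{U\ell}{\sqrt{m\zeta}}+c_1\sqrt{\frac{U\ell}{\zeta}}+c_1^2\Big)\cD(v,h)\le Cc_1\cD(v,h).
\]
Fix $c_1$ so that $Cc_1\le\frac12$. Identity \eqref{rel} then implies
\[
\frac{\dd}{\dd t}\cE(v,h)+\cD(u,q)\le\cD(a,b)=L\int_{-H}^H\big(\mu|\phi'|^2+\kappa\ell^2|\phi''|^2\big)\dd y\le CLU^2\Big(\frac\mu\ell+\frac\kappa\delta\Big).
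\]
We average over $[0,T]$, use $\cE\ge0$ and let $T\to\infty$. Since $m\le U\ell$, the result is
\[
c_f\le C\Big(\frac{\mu}{U\ell}+\frac1{c_1}\sqrt{\frac{\kappa}{U\ell}}\,\Big)\le C_1\sqrt{\frac m{U\ell}} .
\]
This proves Theorem \ref{thm3}.\qed

\appendix
\section{Smoothing of Euler solutions with bounded vorticity}\label{app}

The following approximation uses only standard tools. We include it because the proof of Theorem \ref{thm1} needs the precise rates.

\begin{lemma}\label{lemsmooth}
Let $u^E$ be the solution with bounded vorticity in Proposition \ref{propE}. There is $C_*\ge1$, depending only on $\Omega$ and $u_0^E$, with the following property. For each $0<\eta<e^{-2}$ there is a divergence-free field $u^\eta\in C^1([0,\infty);C^4(\overline\Omega))$, tangent to $\pp\Omega$, such that for all $t\ge0$
\begin{gather}
\|u^\eta\|_{L^\infty}\le C_*,\qquad\|\nabla u^\eta\|_{L^\infty}\le C_*|\log\eta|,\label{smooth1}\\
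\|u^\eta-u^E\|+\|\PP(\pp_tu^\eta+u^\eta\cdot\nabla u^\eta)\|\le C_*\eta^{1/2}.\label{smooth2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $\lesssim$ allows constants that depend on $\Omega$, $\|u_0^E\|$ and $\|\curl u_0^E\|_{L^\infty}$.

\smallskip
\noindent\textbf{Step 1. Definition of $u^\eta$.}
Let $\mathcal B=\nabla^\perp\Delta_D^{-1}$, where $\Delta_D$ is the Dirichlet Laplacian. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^2$ onto the curl-free fields in $\cH$. These form a finite-dimensional space of fields that are smooth up to the boundary. The Hodge decomposition reads
\begin{equation}\label{hodge}
\PP f=\mathcal B\curl f+\Pi f .
\end{equation}
Extend $\omega=\curl u^E$ and $F=\omega u^E$ by zero outside $\Omega$. Since $\omega$ is transported by a measure-preserving flow of $\overline\Omega$, both are continuous in time with values in $L^2(\R^2)$, and $\pp_t\omega+\di F=0$ in the whole plane. Let $\rho_\eta$ be a standard radial mollifier supported in the ball of radius $\eta$, and put
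\[
\omega^\eta=\rho_\eta*\omega,\qquad F^\eta=\rho_\eta*F,\qquad u^\eta=\mathcal B\omega^\eta+\Pi u^E .
\]
We have $\pp_t\omega^\eta=-\di F^\eta$ and, by \eqref{Euler}, $\pp_t\Pi u^E=-\Pi F^\perp$. Thus $u^\eta$ has the required regularity. It is divergence free and tangent to $\pp\Omega$, and $\curl u^\eta=\omega^\eta$.

\smallskip
\noindent\textbf{Step 2. Proof of \eqref{smooth1}.}
Recall the elliptic estimate $\|\mathcal Bf\|_{W^{1,r}}\le Cr\|f\|_{L^\infty}$ for $2\le r<\infty$ (see \cite{Yu}). With $r=4$ it bounds $u^\eta$ and $u^E$ in $C^{1/2}(\overline\Omega)$. Schauder's estimate gives $\|\nabla u^\eta\|_{C^{1/2}}\lesssim\eta^{-1/2}$. Comparing $\nabla u^\eta(x)$ with its average over $\Omega\cap B(x,\eta)$, we get
\[
\|\nabla u^\eta\|_{L^\infty}\lesssim\eta^{-2/r}\|\nabla u^\eta\|_{L^r}+\eta^{1/2}\|\nabla u^\eta\|_{C^{1/2}}\lesssim r\eta^{-2/r}+1 .
\]
The choice $r=|\log\eta|$ proves \eqref{smooth1}.

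\smallskip
\noindent\textbf{Step 3. Proof of \eqref{smooth2}.}
If $\varphi\in H^1_0(\Omega)$ is extended by zero, then $\|\rho_\eta*\varphi-\varphi\|_{L^2(\R^2)}\le\eta\|\nabla\varphi\|$. By duality,
\[
\|u^\eta-u^E\|=\|\mathcal B(\omega^\eta-\omega)\|\le C\|\omega^\eta-\omega\|_{H^{-1}(\Omega)}\lesssim\eta .
\]
Since $\di F^\eta=\curl\big((F^\eta)^\perp\big)$, identity \eqref{hodge} gives $\pp_tu^\eta=-(\PP-\Pi)(F^\eta)^\perp-\Pi F^\perp$. Therefore
\begin{equation}\label{residual}
\PP(\pp_tu^\eta+u^\eta\cdot\nabla u^\eta)=\PP(\omega^\eta u^\eta-F^\eta)^\perp+\Pi(F^\eta-F)^\perp .
\end{equation}
For $x\in\Omega$,
\[
|\omega^\eta(x)u^E(x)-F^\eta(x)|=\Big|\int_\Omega\rho_\eta(x-y)\,\omega(y)\big(u^E(x)-u^E(y)\big)\dd y\Big|\lesssim\eta^{1/2},
\]
and $\|\omega^\eta(u^\eta-u^E)\|\lesssim\eta$. So the first term on the right of \eqref{residual} is $O(\eta^{1/2})$ in $L^2$.

For the second term, let $g$ belong to a fixed orthonormal basis of the range of $\Pi$, and extend $g$ by zero. Then
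\[
|\langle(F^\eta-F)^\perp,g\rangle|\le\|F\|_{L^\infty}\|\rho_\eta*g-g\|_{L^1(\R^2)}\lesssim\eta .
\]
This proves \eqref{smooth2}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ah} G. Ahmadi, Self-similar solution of incompressible micropolar boundary layer flow over a semi-infinite plate, \emph{Internat. J. Engrg. Sci.} 14 (1976).
\bibitem{Ar} V. I. Arnold, On an a priori estimate in the theory of hydrodynamical stability, \emph{Amer. Math. Soc. Transl.} 79 (1969).
\bibitem{BNNT} C. Bardos, T. T. Nguyen, T. T. Nguyen, E. S. Titi, The inviscid limit for the 2D Navier--Stokes equations in bounded domains, arXiv:2111.14782.
\bibitem{BI} A. V. Busuioc, D. Iftimie, Weak solutions for the $\alpha$-Euler equations and convergence to Euler, \emph{Nonlinearity} 30 (2017).
\bibitem{CXZ} M. Chen, X. Xu, J. Zhang, The zero limits of angular and micro-rotational viscosities for the two-dimensional micropolar fluid equations with boundary effect, \emph{Z. Angew. Math. Phys.} 65 (2014).
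\bibitem{CX2} Y. Chu, Y. Xiao, Vanishing micro-rotation and angular viscosities limit for the 2D micropolar equations in a bounded domain, \emph{Acta Appl. Math.} (2023).
\bibitem{CX3} Y. Chu, Y. Xiao, Vanishing viscosity limit for the 3D incompressible micropolar equations in a bounded domain, \emph{Acta Math. Sci.} 43 (2023).
\bibitem{DC} C. R. Doering, P. Constantin, Energy dissipation in shear driven turbulence, \emph{Phys. Rev. Lett.} 69 (1992).
\bibitem{DZ} B.-Q. Dong, Z. Zhang, Global regularity of the 2D micropolar fluid flows with zero angular viscosity, \emph{J. Differential Equations} 249 (2010).
\bibitem{Er} A. C. Eringen, Theory of micropolar fluids, \emph{J. Math. Mech.} 16 (1966).
\bibitem{GR} G. P. Galdi, S. Rionero, A note on the existence and uniqueness of solutions of the micropolar fluid equations, \emph{Internat. J. Engrg. Sci.} 15 (1977).
\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa, N. Masmoudi, Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows, \emph{Duke Math. J.} 167 (2018).
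\bibitem{GN} E. Grenier, T. T. Nguyen, $L^\infty$ instability of Prandtl layers, \emph{Ann. PDE} 5 (2019).
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{Ho} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \emph{Math. Ann.} 117 (1941).
\bibitem{Ka} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.
\bibitem{KL} T. Kato, C. Y. Lai, Nonlinear evolution equations and the Euler flow, \emph{J. Funct. Anal.} 56 (1984).
\bibitem{KVW} I. Kukavica, V. Vicol, F. Wang, The inviscid limit for the Navier--Stokes equations with data analytic only near the boundary, \emph{Arch. Ration. Mech. Anal.} 237 (2020).
\bibitem{LW} J. Liu, S. Wang, Initial-boundary value problem for 2D micropolar equations without angular viscosity, \emph{Commun. Math. Sci.} 16 (2018).
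\bibitem{LNTZ1} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi, A. Zang, Convergence of the 2D Euler-$\alpha$ to Euler equations in the Dirichlet case: indifference to boundary layers, \emph{Phys. D} 292--293 (2015).
\bibitem{LNTZ2} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi, A. Zang, Approximation of 2D Euler equations by the second-grade fluid equations with Dirichlet boundary conditions, \emph{J. Math. Fluid Mech.} 17 (2015).
\bibitem{Lu1} G. \L ukaszewicz, \emph{Micropolar Fluids: Theory and Applications}, Birkh\"auser, 1999.
\bibitem{Lu2} G. \L ukaszewicz, Long time behavior of 2D micropolar fluid flows, \emph{Math. Comput. Modelling} 34 (2001).
\bibitem{Mae} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, \emph{Comm. Pure Appl. Math.} 67 (2014).
\bibitem{MP} C. Marchioro, M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.
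\bibitem{Mas} N. Masmoudi, The Euler limit of the Navier--Stokes equations, and rotating fluids with boundary, \emph{Arch. Rational Mech. Anal.} 142 (1998).
\bibitem{OVR} E. Ortega-Torres, E. J. Villamizar-Roa, M. A. Rojas-Medar, Micropolar fluids with vanishing viscosity, \emph{Abstr. Appl. Anal.} (2010), Article ID 843692.
\bibitem{SC} M. Sammartino, R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space I, II, \emph{Comm. Math. Phys.} 192 (1998).
\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\bibitem{TW} R. Temam, X. Wang, On the behavior of the solutions of the Navier--Stokes equations at vanishing viscosity, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 25 (1997).
\bibitem{VY} A. Vasseur, J. Yang, Boundary vorticity estimates for Navier--Stokes and application to the inviscid limit, \emph{SIAM J. Math. Anal.} 55 (2023).
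\bibitem{WZ} Y. Wang, W. Zhang, Vanishing angular viscosity limit for micropolar fluid model in $\R^2_+$: boundary layer and optimal convergence rate, arXiv preprint, August 2025.
\bibitem{YZ} X. You, A. Zang, Singular limit of 2D second grade fluid past an obstacle, arXiv:2110.15663.
\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).
\end{thebibliography}

\end{document}
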